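\documentclass[pre,onecolumn,amsmath,amsfonts]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\Ol}{O_{\rm loc}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Saturation of the resonance between a moving $\phi^4$ kink and a spatially periodic $\mathcal{PT}$-symmetric perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\phi^4$ kink moving through the gain-loss profile $\epsilon\sin\beta x$ is known from simulations to excite its internal mode when its velocity is close to $\sqrt{3/(3+\beta^2)}$. We prove that, for every $\beta>0$ and small $\epsilon$, the continuum model near this velocity follows two explicit ordinary differential equations on the time scale $\epsilon^{-2/3}$, on which the resonance grows and saturates. The equations include relativistic effects and radiation, and their coefficients are found in closed form. The internal mode amplitude saturates at order $\epsilon^{1/3}$, with explicit upper and lower bounds, and the resonance curves for all $\beta$ reduce to one family. The kink slows down because it gains mass at constant momentum. This recoil reverses the sign of the nonlinear detuning and moves the resonance peak to higher velocities. The proof requires no parity assumption and allows for the threshold resonance of the $\phi^4$ kink.
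\end{abstract}
\maketitle

\section{Introduction}

A weak periodic force can bring an oscillator to a large amplitude, and nonlinearity decides where the growth stops. For the $\phi^4$ kink the oscillator is its internal mode (IM). This mode is responsible for resonances in kink-antikink collisions \cite{CSW}, in spatially modulated media \cite{Fei}, and under ac forcing \cite{QSM}. Collective coordinate models of driven kinks continue to be developed \cite{Gatlik,Rothos}.

An excited IM radiates at its second harmonic \cite{MM}. Barashenkov and Oxtoby derived its amplitude equation by a formal multiscale expansion \cite{BO}, obtaining the damping coefficient analytically and the frequency shift numerically. They extended the expansion to slow, damped, ac-driven kinks and found an amplitude proportional to the cube root of the drive at the $1{:}1$ parametric resonance \cite{OB}. The scaling used below is theirs.

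The rigorous theory of this damping, developed in \cite{SW}, has been applied to unforced kinks. For odd perturbations of the $\phi^4$ kink, asymptotic stability was proved in \cite{KMM} and long-time dispersive estimates in \cite{DM}. The IM asymptotics were recently obtained for a model whose nonlocalized nonlinearity is quartic \cite{CDKP}. Moving kinks with an IM were shown to be asymptotically stable without symmetry in \cite{CLY}, provided that the linearized operator has no threshold resonance. That hypothesis excludes the $\phi^4$ model itself.

A $\mathcal{PT}$-symmetric Klein-Gordon field with balanced gain and loss was considered in \cite{Kev}. Saadatmand, Borisov, Kevrekidis, Zhou, and Dmitriev \cite{Source} simulated a $\phi^4$ kink in a sinusoidal profile of this kind. They identified the resonant velocity and observed that the IM amplitude saturates, that the peak is displaced from its predicted position, and that the kink slows down as the IM grows. Their collective coordinate model is nonrelativistic and has no radiation. It agrees with the simulations only qualitatively, and a quantitative relativistic theory was left open.

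Here we give such a theory and prove it from the field equation, with error bounds. The theorems quoted above do not apply, since the system is open, the force has no parity about the kink center, and the threshold resonance is present. We know of no earlier rigorous amplitude equation for a resonantly driven $\phi^4$ kink.

Section~\ref{Sec:II} describes the model. The results are stated and analyzed in Sec.~\ref{Sec:III}. The main theorem is proved in Sec.~\ref{Sec:IV}, and Sec.~\ref{Sec:V} concludes. Three auxiliary calculations are placed in the Appendices.

\section{Problem setup}\label{Sec:II}

\subsection{The model}

The field obeys
\begin{equation}\label{phi4}
\phi_{tt}-\phi_{xx}-2\phi(1-\phi^2)=\gamma(x)\phi_t,\qquad \gamma(x)=\epsilon\sin\beta x,
\end{equation}
with $\beta>0$ and $0<\epsilon\ll1$. As in \cite{Source}, the values of $\phi$ and $\phi_t$ at $t=0$ are those of the unexcited kink
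\begin{equation}\label{kink}
\phi_K=\tanh\frac{x-V_0t}{\sqrt{1-V_0^2}}.
\end{equation}
The energy grows at most like $e^{2\epsilon|t|}$, so the solution exists for all $t$.

\subsection{Kink's internal mode}

Let $K=\tanh\xi$, $Y=\sech\xi\tanh\xi$, and $\Psi=KY^2$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm in $L^2(\mathbb R)$. The operator $L=-\partial^2+4-6\sech^2\xi$ has continuous spectrum $[4,\infty)$ and two eigenfunctions,
\[
LK'=0,\qquad LY=\omega^2Y,\qquad \omega=\sqrt3,\qquad \|K'\|^2=M=\tfrac43,\qquad \|Y\|^2=\tfrac23 .
\]
Let $P_c$ be the projection onto their orthogonal complement.

We remove the potential by the classical Darboux transformation, used for kink stability in \cite{KM,LS}. The operator $D=(\partial+K)(\partial+2K)=\partial^2+3K\partial+2$ annihilates $K'$ and $Y$. It satisfies $DL=\Lambda^2D$ and $DD^*=(1-\partial^2)(4-\partial^2)$, where $\Lambda=\sqrt{4-\partial^2}$. Hence
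\[
\cU=(1+\partial)^{-1}(2+\partial)^{-1}D=1+3(1+\partial)^{-1}(2+\partial)^{-1}(K-1)\partial
\]
has the properties
\begin{equation}\label{U}
\cU L=\Lambda^2\cU,\qquad \cU\cU^*=1,\qquad \cU^*\cU=P_c .
\end{equation}
The explicit formula shows that $\cU$ and $\cU^*$ are bounded on $L^\infty$ and on polynomially weighted $L^2$ and $H^1$. The commutator $[\partial,\cU]$ contains the factor $K'$ and maps $L^2$ into every such weighted $H^1$.

\subsection{Resonance condition}

The resonant velocity $V$ of \cite{Source} and its Lorentz factor $\delta$ are
\begin{equation}\label{res}
V=\frac{\omega}{\kappa},\qquad \delta=\frac{1}{\sqrt{1-V^2}}=\frac\kappa\beta,\qquad \kappa=\sqrt{3+\beta^2}.
\end{equation}
In the coordinates $y=\delta(x-Vt)$, $\tau=\delta(t-Vx)$, Eq.~(\ref{phi4}) becomes
\begin{equation}\label{rest}
\phi_{\tau\tau}-\phi_{yy}-2\phi(1-\phi^2)=F,\qquad F=\epsilon\delta\sin(\kappa y+\omega\tau)(\phi_\tau-V\phi_y).
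\end{equation}
The energy and momentum in this frame are
\[
E=\frac12\int\big[\phi_\tau^2+\phi_y^2+(1-\phi^2)^2\big]dy,\qquad P=-\int\phi_\tau\phi_y\,dy .
\]
A dot denotes $d/d\tau$. Since $\dot E=\langle F,\phi_\tau\rangle=O(\epsilon E)$, the energy stays bounded for $0\le\tau\le1/\epsilon$.

\subsection{Kink's momentum}

Let $j=-\phi_t\phi_x$ and $e_\pm=\frac12[\phi_t^2+\phi_x^2\pm(1-\phi^2)^2]$. Equation~(\ref{phi4}) gives $\partial_te_++\partial_xj=\gamma\phi_t^2$ and $\partial_tj+\partial_xe_-=\gamma j$. With the primitive $G=-(\epsilon/\beta)\cos\beta x$ of $\gamma$, these combine into the exact identity
\begin{equation}\label{ident}
\partial_t(j-Ge_+)+\partial_x(e_--Gj)=-G\gamma\phi_t^2 .
\end{equation}
The right side is of order $\epsilon^2$. The flux of $(j,e_-)$ through a line $\tau={\rm const}$ is the laboratory momentum $\delta(P+VE)$. Integrating Eq.~(\ref{ident}) between two such lines, we find
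\begin{equation}\label{mom}
(P+VE)(\tau)=(P+VE)(0)+O(\epsilon),\qquad 0\le\tau\le1/\epsilon .
\end{equation}

\section{Analytical Results}\label{Sec:III}

\subsection{Kink moving near the resonant velocity}

Put $S=\sum_{n\ge1}n/(n^2+2)^2\approx0.22606$ and
\begin{equation}\label{const}
f=\frac{\pi\kappa(1+\kappa^2)}{16\beta\cosh(\pi\kappa/2)},\qquad
N=8\sqrt3\,(1-3S)\approx4.459,\qquad
\Gamma=\frac{3\sqrt6\,\pi^2}{\sinh^2(\pi\sqrt2)}\approx0.04015 .
\end{equation}
For real $\nu$, let the complex amplitude $Z(s)$ and the detuning $\Delta(s)$ solve
\begin{equation}\label{main}
\begin{aligned}
\frac{dZ}{ds}&=\iu\big(N|Z|^2-\Delta\big)Z-\Gamma|Z|^2Z+\iu f,&\qquad Z(0)&=0,\\
\frac{d\Delta}{ds}&=-6\omega\Gamma|Z|^4,&\Delta(0)&=\kappa\delta^2\nu .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm}
Fix $\beta>0$, $\nu\in\mathbb R$, and $T>0$. There are $\epsilon_0,C>0$ such that the following holds for $0<\epsilon<\epsilon_0$. Let $\phi$ solve Eq.~(\ref{phi4}) with the initial data (\ref{kink}) and $V_0=V+\nu\epsilon^{2/3}$. Then, for $0\le s=\epsilon^{2/3}\tau\le T$,
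\begin{equation}\label{dec}
\phi=K(\xi)+a(\tau)Y(\xi)+u,\qquad \xi=y-X(\tau),
\end{equation}
where $u$ is orthogonal to $K'(\xi)$ and $Y(\xi)$, and $|u|\le C\epsilon^{1/2}(1+\xi^2)$. With $\theta=\omega\tau+\kappa X$,
\begin{equation}\label{amp}
\Big|a-2\epsilon^{1/3}\RE\big(Z(s)e^{\iu\theta}\big)\Big|\le C\epsilon^{1/2}.
\end{equation}
The laboratory velocity $V_k$ of the kink center $y=X(\tau)$ satisfies
\begin{equation}\label{vel}
\Big|V_k-V_0+3V(1-V^2)\,\epsilon^{2/3}\Big(|Z(s)|^2+2\Gamma\int_0^s|Z|^4ds'\Big)\Big|\le C\epsilon^{5/6}.
\end{equation}
\end{theorem}

The phase $\theta$ is $\beta$ times the laboratory position of the kink, and the laboratory time at the kink is $\delta\tau+O(1)$. The theorem covers all resonant velocities $0<V<1$. The coupling $f$ never vanishes, but it is exponentially small for slow kinks.

Equation~(\ref{vel}) quantifies the slowing down observed in \cite{Source}. Its first term is reversible and follows the IM energy, while the second is an irreversible drag due to radiation. Both come from Eq.~(\ref{mom}): the medium adds rest energy at fixed momentum. An exchange between translation and vibration at fixed laboratory energy $\delta(E+VP)$ would give a velocity change larger by the factor $1/V^2$.

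The proof shows that $N$ is the sum of two terms. One is the frequency shift of the free IM, about $-0.737$. The other, $3\omega\approx5.196$, arises because a slower kink meets the profile at a lower frequency. The second term dominates and determines the sign of $N$.

\subsection{Effect of the perturbation amplitude and of the detuning}

The substitution $Z=(f/N)^{1/3}z$, $\Delta=(Nf^2)^{1/3}d$, $\sigma=(Nf^2)^{1/3}s$ removes $\beta$ from the differential equations:
\begin{equation}\label{univ}
z'=\iu(|z|^2-d)z-g_1|z|^2z+\iu,\qquad d'=-g_2|z|^4,\qquad z(0)=0,\quad d(0)=d_0 .
\end{equation}
Here $g_1=\Gamma/N\in(0.009,0.0091)$ and $g_2=6\omega\Gamma/N^2\in(0.0209,0.021)$. By Theorem~\ref{thm}, the maximum of $|a|$ over the time interval is
\begin{equation}\label{amax}
a_{\max}=2\Big(\frac{\epsilon f}{N}\Big)^{1/3}\max_{\sigma\le(Nf^2)^{1/3}T}|z(\sigma)|+O(\epsilon^{1/2}),\qquad
d_0=\frac{\kappa\delta^2(V_0-V)}{(N\epsilon^2f^2)^{1/3}} .
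\end{equation}
Thus the rescaled resonance curve depends only on $d_0$ and on the rescaled duration.

\begin{proposition}\label{prop}
The solution of Eq.~(\ref{univ}) exists for all $\sigma\ge0$. Let $z_{\max}=\sup|z|$, and let $m_+$ be the positive root of $m^3-2d_0m=4$.

(a) $z_{\max}\le\min(m_+,4.81)$.

(b) $d\to-\infty$ and $z\to0$ as $\sigma\to\infty$.

(c) $z_{\max}>0.9$ for every $d_0\ge0$.

(d) $z_{\max}\ge1.45$ for $d_0=0$, and $z_{\max}\ge2$ for $d_0=2$.
\end{proposition}

\noindent\emph{Proof.} Put $\rho=|z|$, $I=\int_0^\sigma\rho^4d\sigma'$, and $H=\frac12\rho^4-d\rho^2+2\RE z$. Then $d=d_0-g_2I$ and
\begin{equation}\label{H}
\rho'=\frac{\IM z}{\rho}-g_1\rho^3,\qquad
H'+g_1\rho^2H=\rho^4\Big[\big(g_2-\tfrac32g_1\big)\rho^2+g_1d\Big],
\end{equation}
with $0<g_2-\frac32g_1<0.0075$.

(a) The first equation gives $\rho\le g_1^{-1/3}<4.81$ and global existence. Suppose that $\rho$ reaches a value $m>m_+$ for the first time. Since $m^2>2d_0$, the bracket in Eq.~(\ref{H}) has been at most $g_2m^2$, so $H\le g_2m^2I$. But by definition $H\ge\frac12m^4-d_0m^2-2m+g_2m^2I>g_2m^2I$, a contradiction.

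(b) If $d$ were bounded, then $I$ and $z'$ would be bounded, and so $z\to0$. This would give $z'\to\iu$, which is impossible. Hence $d\to-\infty$. The bracket in Eq.~(\ref{H}) is then eventually negative, so $H$ is bounded above. Therefore $|d|\rho^2$ is bounded and $z\to0$.

(c) By (b), $d(\sigma_0)=0$ for some $\sigma_0\ge0$. If $\rho\le0.9$ on $[\sigma_0,\sigma_0+10]$, then $|z'-\iu|\le0.73+0.0125(\sigma-\sigma_0)$ there. So $\IM z$ increases by more than $2$, contradicting $\rho\le0.9$.

(d) Initially $\rho'=1$. Consider the maximal initial interval on which $\rho'\ge\frac12$ and $\rho$ is below the claimed value. On it $I\le\frac25\rho^5$, and
\[
\frac{\RE z}{\rho}=\frac{H}{2\rho}+\frac{\rho\,d}{2}-\frac{\rho^3}{4}.
\]
For $d_0=0$ we have $|d|\le0.054$ and $|H|\le0.016I$, whence $|\RE z|/\rho\le0.82$. For $d_0=2$ we have $1.73\le d\le2$ and $0\le H\le0.05I$, whence $-0.27\le\RE z/\rho\le\rho-\rho^3/4+0.01\rho^4\le0.8$. In both cases Eq.~(\ref{H}) gives $\rho'>0.52$. The interval can therefore end only when $\rho$ reaches the claimed value. $\square$

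\medskip
At exact resonance $m_+=4^{1/3}$. For $T$ large enough and up to $O(\epsilon^{1/2})$, we obtain
\begin{equation}\label{third}
2.9\,(\epsilon f/N)^{1/3}\le a_{\max}\le3.18\,(\epsilon f/N)^{1/3}\qquad(V_0=V).
\end{equation}
The amplitude at $d_0=2$ exceeds that at every $d_0\le0$, so the peak lies above $V$. The resonance is also one-sided. A slower kink has $z_{\max}\le2/|d_0|$. A faster kink, for any fixed $d_0>0$, is eventually pulled through the resonance by the radiative drag.

As an illustration we evaluate these formulas at the parameters of \cite{Source}, although we have not shown that $\epsilon=0.08$ lies below $\epsilon_0$. For $\beta=3$ one has $f\approx0.0255$. The leading-order bounds on $a_{\max}$ are $0.22$--$0.25$ at $V_0=0.5$ and $0.30$--$0.37$ at $V_0\approx0.511$, where $d_0=2$. (The inverse-width amplitude used in \cite{Source} carries an extra factor $\delta$.) Runs of length $t=400$ reach $\sigma\approx9$ for $\beta=3$, but only $\sigma\approx1.6$ for $\beta=5.5$. Since $z\approx\iu\sigma$ at early times, this is consistent with the saturation reported in the first case and the response nearly linear in $\epsilon$ reported in the second.

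\section{Collective Coordinate Equations}\label{Sec:IV}

We now prove Theorem~\ref{thm}. Put $\eta=\epsilon^{1/3}$, $\tau_*=T\eta^{-2}$, and $\jy=\sqrt{1+y^2}$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $\beta,\nu,T$. The notation $L^pL^q$ means $L^p$ in $\tau\in[0,\tau_*]$ and $L^q$ in $y$. For pairs of functions, $\|\cdot\|$ is the norm of $H^1\times L^2$. We write $g=\Ol(m)$ if $\|\jy^2g\|\lesssim m$. The differential identities below extend from smooth to finite-energy solutions by density.

\subsection{Energy bounds}

In the moving frame the initial kink has velocity $c_0=\delta^2\nu\eta^2+O(\eta^4)$. Appendix~\ref{AppA} shows that
\begin{equation}\label{data}
\|(\phi-K,\ \phi_\tau+c_0K')\|\lesssim\eta^3\qquad\text{at }\tau=0 .
\end{equation}
Hence $E(0)-M=O(\eta^4)$ and $P(0)=Mc_0+O(\eta^3)$. The identity $E-M=\frac12\|\phi_\tau\|^2+\frac12\|\phi_y-1+\phi^2\|^2$ gives $|\dot E|\lesssim\epsilon(E-M)^{1/2}$. Therefore $E-M\lesssim\eta^2$ on $[0,\tau_*]$.

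We use the standard orbital stability argument \cite{HPW}. Write $\phi=K(y-X)+q$ and $p=\phi_\tau$, and fix $X$ by $\langle q,K'\rangle=0$ using the implicit function theorem. From now on $K,Y,\Psi,L,P_c,\cU$ are centered at $X(\tau)$. We have $E-M=\frac12\|p\|^2+\frac12\langle Lq,q\rangle+O(\|q\|_{H^1}^3)$ and $\langle Lq,q\rangle\gtrsim\|q\|_{H^1}^2$. By continuity, the decomposition persists on $[0,\tau_*]$ with $\|(q,p)\|\lesssim\eta$. It satisfies
\begin{equation}\label{qp}
q_\tau=p+\dot XK',\qquad p_\tau=-Lq-6Kq^2-2q^3+F,
\end{equation}
where $F=-\epsilon\delta V\sin(\kappa\xi+\theta)K'+O(\eta^4)$ in $L^2$. Differentiating the orthogonality condition and using Eq.~(\ref{mom}), we get
\begin{equation}\label{Xdot}
\dot X\big(M-\langle q,K''\rangle\big)=P+\langle p,q_y\rangle,\qquad P=Mc_0-V(E-M)+O(\eta^3).
\end{equation}
Thus $\dot X=O(\eta^2)$ and $X=O(1)$, so the weights $\jy$ and $\langle\xi\rangle$ are equivalent.

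Decompose $q=aY+u$ and $p=bY+cK'+w$, with $\bu=(u,w)=P_c(q,p)$. Then $c=-\dot X+O(\eta^3)$. The radiation near the kink is measured by
\[
r(\tau)=\|\jy^{-2}\bu\|\lesssim\eta .
\]

\subsection{Radiation}

The function $\psi=\cU\Psi$ belongs to the Schwartz class. By Eq.~(\ref{DPsi}) below, $\psi=\partial\psi_1$ with $\psi_1$ in the same class. With $\Lambda(k)=\sqrt{k^2+4}$, define
\begin{equation}\label{kernel}
\cK(\tau,X)=\frac1{2\pi}\int|\hat\psi(k)|^2\cos(kX)\,\frac{\sin\tau\Lambda(k)}{\Lambda(k)}\,dk .
\end{equation}
Since $\hat\psi(0)=0$, one integration by parts followed by stationary phase gives $|\partial_X^n\cK|\lesssim\langle\tau\rangle^{-3/2}$ for $n\le2$ and bounded $X$.

\begin{lemma}\label{rad}
We have $\|r\|_{L^2(0,\tau_*)}\lesssim\eta$. For $0\le\tau\le\tau_*$, we also have $r\lesssim\eta^{3/2}$, $\langle w,u_y\rangle=O(\eta^{5/2})$, and
\begin{equation}\label{memory}
\langle\Psi,u\rangle=-6\int_0^\tau\cK(\tau-\tau',0)\,a^2(\tau')\,d\tau'+\varrho(\tau),\qquad \|\varrho\|_{L^2(0,\tau_*)}\lesssim\eta^{3/2}.
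\end{equation}
\end{lemma}

The proof uses the following estimates for the free equation, derived in Appendix~\ref{AppB}. The negative powers of $\mu$ and the factor $\tau_*^{1/4}$ are the losses caused by the threshold resonance.

\begin{lemma}\label{lin}
Let $h_\tau=\iu\Lambda h+f_1+f_2$ on $[0,\tau_*]$, with $\tau_*\ge1$. Put $n_1=\|\jy^2f_1\|_{L^2L^2}$ and $n_2=\|h(0)\|+\|f_2\|_{L^1L^2}$. For $0<\mu\le1$, with absolute constants,
\begin{align}
\|e^{-\mu\tau}\jy^{-2}h\|_{L^2L^2}&\lesssim\mu^{-1/2}\|e^{-\mu\tau}\jy^2f_1\|_{L^2L^2}+\mu^{-1/4}n_2,\label{La}\\
\|\jy^{-2}\partial\Lambda^{-1}h\|_{L^2L^2}&\lesssim n_1+n_2,\label{Lb}\\
\|h\|_{L^\infty L^2}+\|\Lambda^{-1}h\|_{L^4L^\infty}&\lesssim\tau_*^{1/4}n_1+n_2.\label{Lc}
\end{align}
If $n_2=0$ and $f_1=\partial\Lambda^{-1}g$, then
\begin{equation}\label{Ld}
\|\jy^{-2}h\|_{L^2L^2}+\|h\|_{L^\infty L^2}+\|\Lambda^{-1}h\|_{L^4L^\infty}\lesssim\|\jy^2g\|_{L^2L^2}.
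\end{equation}
\end{lemma}

\noindent\emph{Proof of Lemma~\ref{rad}. Step 1: the equation for $\bu$.} From $u=q-aY$ we get $u_\tau=w+(b-\dot a)Y+(c+\dot X)K'+a\dot XY'$, where $b-\dot a=\frac32\dot X\langle u,Y'\rangle$. Next apply $P_c$ to the equation for $p$. We use $Kq^2=a^2\Psi+2aKYu+Ku^2$, $(1-P_c)(Ku^2)=\Ol(r^2)$, $q^3=u^3+\Ol(\eta^3)$, and $\dot P_c\,p=\Ol(\eta^3)$. This gives
\begin{equation}\label{ueq}
\bu_\tau=(w,\ -Lu-6a^2P_c\Psi-6Ku^2)+\mathcal R .
\end{equation}
Here and below $\mathcal R$ denotes any remainder of the form
\begin{equation}\label{R}
\mathcal R=\mathbf f_1+\mathbf f_2,\qquad \mathbf f_1=\Ol(\eta r+\eta^3),\qquad \|\mathbf f_2\|\lesssim\eta^2\|u\|_\infty+\eta^4 .
\end{equation}

\emph{Step 2: removal of $Ku^2$.} This term is not localized, and we eliminate it by Shatah's normal form \cite{Shatah}. Let $\cJ(u,w)=(w,-\Lambda^2u)$. For pairs $(u,w)$ and $(\tilde u,\tilde w)$ with wave numbers $k$ and $l$, define the bilinear Fourier multiplier $B=(B_1,B_2)$ by
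\[
B_1=\frac{(2-kl)u\tilde u+w\tilde w}{8Q},\qquad
B_2=-\frac{(k^2+kl+2)u\tilde w+(l^2+kl+2)w\tilde u}{8Q},
\]
where $Q=k^2+kl+l^2+3$. Multiplying out the symbols shows that
\begin{equation}\label{NF}
B(\cJ\bu,\tilde\bu)+B(\bu,\cJ\tilde\bu)=\cJ B(\bu,\tilde\bu)+(0,u\tilde u).
\end{equation}

Each of $B_1,\partial B_1,B_2$ is a sum of terms $\iint\chi(y_1,y_2)g(y-y_1)\tilde g(y-y_2)\,dy_1dy_2$. Here $g\in\{u,u_y,w\}$, $\tilde g\in\{\tilde u,\tilde u_y,\tilde w\}$, and $\hat\chi$ is a multiple of $1/Q$, $k/Q$, or $l/Q$. After a linear change of variables, $\chi$ is a multiple of the modified Bessel function of order zero or of a first derivative of it. Hence $|\chi(\mathbf y)|\lesssim e^{-c_1|\mathbf y|}/|\mathbf y|$ for some $c_1>0$, and $\int\langle y_1\rangle^2\|\chi(y_1,\cdot)\|\,dy_1<\infty$. The Minkowski and Cauchy-Schwarz inequalities give
\begin{equation}\label{Bbound}
\|\jy^nB(\bu,\tilde\bu)\|\lesssim\|\jy^n\bu\|\,\|\tilde\bu\|,\qquad n=0,\pm2,
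\end{equation}
and the same bound with the weight on $\tilde\bu$.

Take $\tilde\bu=K\bu$ and write $B=B(\bu,K\bu)$. By Eq.~(\ref{ueq}), both $\bu_\tau-\cJ\bu$ and $\tilde\bu_\tau-\cJ\tilde\bu$ are sums of a term $\Ol(r+\eta^2)$ and a term of norm $O(\eta\|u\|_\infty+\eta^4)$. Indeed, the additional terms $6u\sech^2\xi$, $2K'u_y+K''u$, and $\dot XK'\bu$ are all $\Ol(r)$. Equations (\ref{NF}) and (\ref{Bbound}) yield
\[
B_\tau=\cJ B+(0,Ku^2)+\mathcal R,\qquad \|B\|\lesssim\eta^2,\qquad \|\jy^{-2}B\|\lesssim\eta r .
\]
The last bound allows us to replace $\Lambda^2B_1$ by $LB_1$ in $\cJ B$. Define $\bv=(v,\tilde v)=\cU(\bu+6B)$. By Eq.~(\ref{U}) and $\dot\cU=-\dot X[\partial,\cU]$,
\begin{equation}\label{veq}
\bv_\tau=\cJ\bv-(0,6a^2\psi)+\mathcal R,\qquad \|\bv(0)\|\lesssim\eta^3,\qquad \bu=\cU^*\bv-6P_cB .
\end{equation}
For small $\eta$ it follows that $r\lesssim\|\jy^{-2}\bv\|$ and $\|u\|_\infty\lesssim\|v\|_\infty+\eta^2$.

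\emph{Step 3: closing the estimates.} Put $h=\tilde v+\iu\Lambda v$. The symbols of $\Lambda^{-1}$ and $\partial\Lambda^{-1}$ are bounded with all their derivatives, so the weighted norms of $h$ and $\bv$ are equivalent. Split $h=h^0+h^1$, and likewise $\bv$, where $h^0$ has zero data and source $-6a^2\psi$. Equation~(\ref{Ld}) applies to $h^0$ with $g=-6a^2\Lambda\psi_1$, and its right side is $O(\eta)$.

Let $\mathcal X=\|r\|_{L^2(0,\tau_*)}$ and $\mathcal Y=\|u\|_{L^4L^\infty}$. For $h^1$, Eq.~(\ref{R}) and H\"older's inequality give
\[
n_1\lesssim\eta\mathcal X+\eta^2,\qquad n_2\lesssim\eta^{1/2}\mathcal Y+\eta^2 .
\]
Equation~(\ref{La}) with $\mu=m_0\eta^2$, $m_0\ge1$, implies
\[
\|e^{-\mu\tau}r\|_{L^2}\lesssim m_0^{-1/2}\|e^{-\mu\tau}r\|_{L^2}+\eta+\mathcal Y ,
\]
with a constant independent of $m_0$. Fix $m_0$ large enough to absorb the first term. Since $\mu\tau_*=m_0T$, we get $\mathcal X\lesssim\eta+\mathcal Y$. Equation~(\ref{Lc}) gives $\mathcal Y\lesssim\eta+\eta^{1/2}(\mathcal X+\mathcal Y)$. Hence $\mathcal X+\mathcal Y\lesssim\eta$, so $n_1\lesssim\eta^2$ and $n_2\lesssim\eta^{3/2}$. By Eqs.~(\ref{Lb}) and (\ref{Lc}),
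\begin{equation}\label{h1}
\|h^1\|_{L^\infty L^2}+\|\jy^{-2}v^1_y\|_{L^2L^2}\lesssim\eta^{3/2}.
\end{equation}
One integration by parts in $k$ gives $|e^{\iu\tau\Lambda}\psi|\lesssim\jy/\langle\tau\rangle$. Therefore $\|\jy^{-2}h^0\|\lesssim\eta^2|\ln\eta|$ and $r\lesssim\|\jy^{-2}\bv\|\lesssim\eta^{3/2}$.

\emph{Step 4: the two scalar quantities.} We have $\langle\Psi,u\rangle=\langle\psi,v^0\rangle-\langle\psi_1,v^1_y\rangle+O(\eta r)$. The last two terms are $O(\eta^{3/2})$ in $L^2(0,\tau_*)$. By Duhamel's formula,
\[
\langle\psi,v^0\rangle=-6\int_0^\tau\cK\big(\tau-\tau',X(\tau)-X(\tau')\big)a^2(\tau')\,d\tau' .
\]
Since $|X(\tau)-X(\tau')|\lesssim\eta^2|\tau-\tau'|$, replacing the second argument by zero changes this by $O(\eta^4\tau_*^{1/2})=O(\eta^3)$. This proves Eq.~(\ref{memory}).

The same argument with $\partial_X\cK$, which vanishes at $X=0$, gives $\langle\psi,v^0_y\rangle=O(\eta^3)$. The time derivative of $\langle\tilde v^0,v^0_y\rangle$ is $-6a^2\langle\psi,v^0_y\rangle$, so $\langle\tilde v^0,v^0_y\rangle=O(\eta^3)$. By Eq.~(\ref{h1}), $\langle\tilde v,v_y\rangle=O(\eta^{5/2})$. Finally, using the local bound on $\bv$,
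\[
\langle w,u_y\rangle=\langle\tilde v,v_y\rangle+\langle[\partial,\cU]\cU^*\tilde v,v\rangle+O(\eta^3)=O(\eta^{5/2}).\qquad\square
\]

\subsection{Internal mode amplitude}

We need the integrals $\int KY^3d\xi=\pi/16$, $\int Y^4d\xi=4/35$, and
\begin{equation}\label{overlap}
\delta V\int\sin(\kappa\xi+\theta)K'Y\,d\xi=\frac{\omega}{\beta}\,\frac{\pi\kappa(1+\kappa^2)}{6\cosh(\pi\kappa/2)}\cos\theta=\frac{8\omega f}{3}\cos\theta .
\end{equation}
Put $\alpha_2=9\pi/16$ and $\alpha_3=12/35$. Projecting Eq.~(\ref{qp}) on $Y$, we find $\dot a=b+O(\eta^2r)$ and
\[
\dot b=-\omega^2a-\alpha_2a^2-\alpha_3a^3-18a\langle\Psi,u\rangle-4\omega\epsilon f\cos\theta+O(r^2+\eta^4).
\]
Let $A=\frac12(a-\iu b/\omega)e^{-\iu\omega\tau}$, so that $a=2\RE(Ae^{\iu\omega\tau})$. Then
\begin{equation}\label{Adot}
\dot A=\frac{\iu e^{-\iu\omega\tau}}{2\omega}\Big[\alpha_2a^2+\alpha_3a^3+18a\langle\Psi,u\rangle+4\omega\epsilon f\cos\theta\Big]+O(r^2+\eta^4).
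\end{equation}
In particular $\dot A=O(\eta^2)$.

Call a term negligible if its integral over $[0,\tau]$ is $O(\eta^{3/2})$ for all $\tau\le\tau_*$. By Lemma~\ref{rad}, terms of size $r^2$, $\eta^4$, or $\eta|\varrho|$ are negligible. Integration by parts shows that the same is true of $\epsilon e^{-2\iu\omega\tau-\iu\kappa X}$, and of any cubic monomial in $A,\bar A$ multiplied by $e^{\iu n\omega\tau}$ with $n\ne0$.

The quadratic term is removed by setting
\[
\tilde A=A-\frac{\alpha_2}{6}\Big(A^2e^{\iu\omega\tau}-2|A|^2e^{-\iu\omega\tau}-\tfrac13\bar A^2e^{-3\iu\omega\tau}\Big)=A+O(\eta^2).
\]
In the equation for $\tilde A$ it is replaced, up to negligible terms, by
\[
-\frac{\iu\alpha_2^2}{12\omega}\,a^2\Big(4A-\tfrac43\bar Ae^{-2\iu\omega\tau}\Big),
\]
whose nonoscillating part is $-\frac{\iu}{2\omega}\cdot\frac{10}9\alpha_2^2|A|^2A$.

Equation~(\ref{memory}) gives $\langle\Psi,u\rangle=O(\eta^2)+\varrho$. Hence $d\tilde A/d\tau=O(\eta^3+\eta|\varrho|+r^2)$ and
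\[
|A(\tau)-A(\tau')|\lesssim\eta^3|\tau-\tau'|+\eta^{3/2}.
\]
Together with the decay of $\cK$, this allows us to evaluate the memory integral:
\[
\int_0^\tau\cK(\tau-\tau',0)a^2(\tau')\,d\tau'=2R_0|A|^2+2\RE\big(R_2A^2e^{2\iu\omega\tau}\big)+O\big(\eta^{5/2}+\eta^2\langle\tau\rangle^{-1/2}\big),
\]
where $R_n=\int_0^\infty\cK(\tau,0)e^{-\iu n\omega\tau}d\tau$. The error, multiplied by $a$, is negligible. Collecting the nonoscillating terms and using $A(0)=O(\eta^3)$, we obtain
\begin{equation}\label{Aint}
A(\tau)=\int_0^\tau\Big[\frac{\iu\omega\zeta}{2}|A|^2A+\iu\epsilon fe^{\iu\kappa X}\Big]d\tau'+O(\eta^{3/2}),
\end{equation}
where
\begin{equation}\label{zeta}
\zeta=\alpha_3-\frac{10}{27}\alpha_2^2-36(2R_0+R_2)=10-48S+\iu\,\frac{6\sqrt2\,\pi^2}{\sinh^2(\pi\sqrt2)} .
\end{equation}
The last equality is proved in Appendix~\ref{AppC}. It gives $\zeta\approx-0.8509+0.04636\,\iu$, which agrees with the value found by a different method in \cite{BO}.

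\subsection{Kink velocity}

By Eq.~(\ref{overlap}), $\dot E=\langle F,p\rangle=-\frac83\omega\epsilon fb\cos\theta+O(\epsilon r+\epsilon\eta^2)$. The nonoscillating part of $b\cos\theta$ is $-\omega\IM(Ae^{-\iu\kappa X})$. Integrating the rest by parts, we find
\begin{equation}\label{Eint}
E-M=8\epsilon f\int_0^\tau\IM\big(Ae^{-\iu\kappa X}\big)d\tau'+O(\eta^3).
\end{equation}
Since $\langle Y,Y'\rangle=0$, Lemma~\ref{rad} gives $\langle p,q_y\rangle=\langle w,u_y\rangle+O(\eta r+\eta^3)=O(\eta^{5/2})$. Equation~(\ref{Xdot}) becomes
\begin{equation}\label{Xint}
\dot X=\delta^2\nu\eta^2-\tfrac34V(E-M)+O(\eta^{5/2}).
\end{equation}

Regard $\hat A=A/\eta$, $\hat E=(E-M)/\eta^2$, and $X$ as functions of $s=\eta^2\tau$. They are bounded. By Eqs.~(\ref{Aint}), (\ref{Eint}), and (\ref{Xint}), they satisfy the integral form of
\begin{equation}\label{limit}
\hat A_s=\frac{\iu\omega\zeta}{2}|\hat A|^2\hat A+\iu fe^{\iu\kappa X},\qquad
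\hat E_s=8f\IM\big(\hat Ae^{-\iu\kappa X}\big),\qquad
X_s=\delta^2\nu-\tfrac34V\hat E,
\end{equation}
with zero data and errors $O(\eta^{1/2})$.

For the exact solution of Eq.~(\ref{limit}), put $Z=\hat Ae^{-\iu\kappa X}$ and $\Delta=\kappa X_s+3\omega|Z|^2$. Then $(\hat E-4|Z|^2)_s=8\Gamma|Z|^4$ with $\Gamma=\frac\omega2\IM\zeta$. Using $\kappa V=\omega$, we recover Eq.~(\ref{main}) with $N=3\omega+\frac\omega2\RE\zeta$. These are the constants in Eq.~(\ref{const}). The exact solution is thus bounded on $[0,T]$ by Proposition~\ref{prop}.

By Gronwall's inequality, the actual $\hat A,\hat E,X$ differ from it by $O(\eta^{1/2})$. This gives Eq.~(\ref{amp}). Equation~(\ref{vel}) follows from Eq.~(\ref{Xint}) and
\[
V_k=\frac{V+\dot X}{1+V\dot X}=V+(1-V^2)\dot X+O(\eta^4).
\]
The bound on $u$ follows from $r\lesssim\eta^{3/2}$ and Sobolev's inequality. Theorem~\ref{thm} is proved. $\square$

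\section{Conclusions}\label{Sec:V}

The resonance found in \cite{Source} has been reduced, with error bounds, to the system (\ref{main}). The IM amplitude saturates at order $(\epsilon f)^{1/3}$ in a time of order $(\epsilon f)^{-2/3}$. The main cause of saturation is the recoil of the kink, which follows from the near conservation of momentum in a medium with balanced gain and loss. Radiation adds a slow drag that carries faster kinks through the resonance.

The theorem holds for each fixed $T$ as $\epsilon\to0$. We have not computed $\epsilon_0$, and we do not claim that the error exponents are optimal. A result for all times should not be expected: formal first-order perturbation theory shows that waves of wave number $\beta/2$ on the vacuum grow at the rate $\epsilon/4$. The interaction of the kink with these waves at times beyond $1/\epsilon$ remains open.

\appendix

\section{Initial data in the moving frame}\label{AppA}

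The difference $\vartheta=\phi-\phi_K$ has zero data at $t=0$ and satisfies
\[
\vartheta_{tt}-\vartheta_{xx}+4\vartheta=6(1-\phi_K^2)\vartheta-6\phi_K\vartheta^2-2\vartheta^3+\gamma(\vartheta_t+\partial_t\phi_K).
\]
Consider the wedge $0\le t\le Vx$, whose upper side is the half-line $\tau=0$, $y\ge0$. In it $1-\phi_K^2$ and $\partial_t\phi_K$ are $O(e^{-2\lambda x})$, with $\lambda=1-V$. Fix $V_1\in(V,1)$ and put
\[
\mathfrak e=\vartheta_t^2+\vartheta_x^2+4\vartheta^2,\qquad J(t)=\int_{t/V}^\infty e^{\lambda(x-t/V_1)}\mathfrak e\,dx .
\]
The weight is at least one in the wedge, so $|\vartheta|\lesssim J^{1/2}$ there. The energy identity gives
\[
\frac{dJ}{dt}+\Big(\frac1V-1\Big)\mathfrak e\big|_{x=t/V}\le-\lambda\Big(\frac1{V_1}-1\Big)J+C\big(e^{-\lambda t}+\epsilon+J^{1/2}+J\big)J+C\epsilon e^{-\lambda t}J^{1/2}.
\]
(That $J$ is finite for each $t$ follows from the energy identity with a truncated weight.) Since $J(0)=0$, a continuity argument gives $J\lesssim\epsilon^2e^{-\lambda't}$ for some $\lambda'>0$. Integrating the inequality then gives $\int_0^\infty\mathfrak e|_{x=t/V}\,dt\lesssim\epsilon^2$.

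By $\mathcal{PT}$ symmetry and uniqueness, $\phi(x,t)=-\phi(-x,-t)$, so the same bound holds for $y\le0$. Finally, $\phi_K=K[(y-c_0\tau)/\sqrt{1-c_0^2}]$ with $c_0=(V_0-V)/(1-VV_0)$. This proves Eq.~(\ref{data}).

\section{Estimates for the free equation}\label{AppB}

We prove Lemma~\ref{lin} by the standard methods of local smoothing and Strichartz estimates \cite{KPV,Tao}.

\emph{Homogeneous equation.} Take $\Lambda(k)$ as the integration variable on each half-line of $k$. Plancherel's theorem in $\tau$ gives
\[
\sup_y\int|e^{\iu\tau\Lambda}g|^2d\tau\lesssim\int\frac{\Lambda(k)}{|k|}|\hat g|^2dk .
\]
Apply this to $\partial\Lambda^{-1}g$, and also to the part of $g$ with $|k|>\mu^{1/2}$. The evolution of the remaining part is bounded pointwise by $C\mu^{1/4}\|g\|$. We obtain
\begin{equation}\label{hom}
\|\jy^{-2}\partial\Lambda^{-1}e^{\iu\tau\Lambda}g\|_{L^2L^2}\lesssim\|g\|,\qquad
\|e^{-\mu\tau}\jy^{-2}e^{\iu\tau\Lambda}g\|_{L^2L^2}\lesssim\mu^{-1/4}\|g\| .
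\end{equation}
On a dyadic block $\Lambda(k)\sim2^n$, van der Corput's lemma bounds the kernel of $e^{\iu\tau\Lambda}$ by $C2^{3n/2}|\tau|^{-1/2}$. The $TT^*$ argument gives the $L^4L^\infty$ bound $C2^{3n/4}\|g\|$. Summing over $n$, we get
\begin{equation}\label{Str}
\|\Lambda^{-1}e^{\iu\tau\Lambda}g\|_{L^4L^\infty}\lesssim\|g\| .
\end{equation}
With Minkowski's inequality, these bounds give all terms containing $n_2$.

\emph{Local norms of the response to $f_1$.} Extend $f_1$ by zero and take the Fourier transform of $e^{-\mu\tau}h$ in $\tau$. For Eqs.~(\ref{La}) and (\ref{Lb}) it suffices to show, for $\IM z=-\mu$, the operator bounds
\[
\|\jy^{-2}(\Lambda-z)^{-1}\jy^{-2}\|\lesssim\mu^{-1/2},\qquad
\|\jy^{-2}\partial\Lambda^{-1}(\Lambda-z)^{-1}\jy^{-2}\|\lesssim1,
\]
and to use the second with $\mu=1/\tau_*$. Both are trivial for $\RE z\le0$. Otherwise write $(\Lambda-z)^{-1}=(\Lambda+z)^{-1}+2z(\Lambda^2-z^2)^{-1}$. The first term is bounded. The second has the kernel $(z/\varkappa)e^{-\varkappa|y-y'|}$, with $\varkappa^2=4-z^2$ and $\RE\varkappa>0$. This kernel is $O(\mu^{-1/2})$, which gives the first bound. It is $O(1)$ for $|z|\ge3$, and its $y$-derivative is $O(1)$ for $|z|\le3$. The second bound follows because $\partial\Lambda^{-1}$ and $\Lambda^{-1}$ are bounded on weighted $L^2$.

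\emph{Remaining norms.} The duals of Eq.~(\ref{hom}), with $\mu=1/\tau_*$, bound $\|\int_0^\tau e^{-\iu\tau'\Lambda}f_1d\tau'\|$ by $C\tau_*^{1/4}n_1$ in general, and by $C\|\jy^2g\|_{L^2L^2}$ if $f_1=\partial\Lambda^{-1}g$. This gives the $L^\infty L^2$ bounds. With Eq.~(\ref{Str}), it also gives the $L^4L^\infty$ bounds for the Duhamel integral taken over all of $[0,\tau_*]$. The Christ-Kiselev lemma \cite{CK,Tao} states that an integral operator bounded from $L^p$ to $L^q$ in time, with $p<q$ and Banach space values, remains bounded when restricted to $\tau'<\tau$. Its norm grows by a factor depending only on $p$ and $q$. We apply it with $p=2$, $q=4$. Finally, the local bound in Eq.~(\ref{Ld}) is Eq.~(\ref{Lb}) for the source $g$. $\square$

\section{Nonlinear coefficient of the internal mode}\label{AppC}

Direct differentiation gives
\begin{equation}\label{DPsi}
D\Psi=\partial\Big(\tfrac94\sech^4\xi-\tfrac52\sech^6\xi\Big).
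\end{equation}
The Fourier transform of $\sech^4\xi$ is $\pi k(k^2+4)/[6\sinh(\pi k/2)]$. That of $\sech^6\xi$ has the extra factor $(k^2+16)/20$. Hence
\[
|\hat\psi|^2=\frac{\pi^2k^4(k^2+4)(k^2-2)^2}{2304\,(k^2+1)\sinh^2(\pi k/2)},\qquad
R_0=\frac1{2\pi}\int\frac{|\hat\psi|^2dk}{k^2+4},\qquad
R_2=\frac1{2\pi}\int\frac{|\hat\psi|^2dk}{k^2-8+\iu0}.
\]
Thus $\IM R_2=-|\hat\psi(\sqrt8)|^2/(2\sqrt8)$, which gives the imaginary part of Eq.~(\ref{zeta}). For the real part, partial fractions give
\[
36\RE(2R_0+R_2)=\frac{3\pi}{128}\,{\rm p.v.}\!\int\Big[k^4-k^2+21-\frac5{k^2+1}+\frac{128}{k^2-8}\Big]\frac{k^2\,dk}{\sinh^2(\pi k/2)} .
\]
The integrals of $k^2$, $k^4$, and $k^6$ against $\sinh^{-2}(\pi k/2)$ are $8/(3\pi)$, $32/(15\pi)$, and $128/(21\pi)$. Differentiating Binet's formula for the digamma function and integrating by parts gives, for $\RE z>0$,
\[
\int\frac{k^2\,dk}{(k^2+4z^2)\sinh^2(\pi k/2)}=\frac4\pi\Big[\sum_{n\ge0}\frac{z}{(n+z)^2}-1-\frac1{2z}\Big].
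\]
At $z=\frac12$ this equals $(\pi^2-8)/\pi$. As $z\to\iu\sqrt2$, its real part tends to the required principal value, $4(4S-1)/\pi$. Therefore
\[
36\RE(2R_0+R_2)=48S-\frac{15\pi^2}{128}-\frac{338}{35}.
\]
Since $\alpha_3-\frac{10}{27}\alpha_2^2=\frac{12}{35}-\frac{15\pi^2}{128}$, we get $\RE\zeta=10-48S$. Summing ten terms of $S$ and bounding the convex tail by the midpoint and trapezoidal rules gives $0.22604<S<0.22608$. This justifies the bounds on $g_1$ and $g_2$ used in Sec.~\ref{Sec:III}.

\begin{thebibliography}{99}
\bibitem{CSW} D. K. Campbell, J. F. Schonfeld, and C. A. Wingate, Physica D {\bf 9}, 1 (1983).
\bibitem{Fei} Z. Fei, V. V. Konotop, M. Peyrard, and L. V\'azquez, Phys. Rev. E {\bf 48}, 548 (1993).
\bibitem{QSM} N. R. Quintero, A. S\'anchez, and F. G. Mertens, Phys. Rev. Lett. {\bf 84}, 871 (2000).
\bibitem{Gatlik} J. Gatlik, T. Dobrowolski, J.-G. Caputo, and P. G. Kevrekidis, arXiv:2601.18940.
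\bibitem{Rothos} V. M. Rothos, arXiv:2605.24745.
\bibitem{MM} N. S. Manton and H. Merabet, Nonlinearity {\bf 10}, 3 (1997).
\bibitem{BO} I. V. Barashenkov and O. F. Oxtoby, Phys. Rev. E {\bf 80}, 026608 (2009); arXiv:0907.3611.
\bibitem{OB} O. F. Oxtoby and I. V. Barashenkov, Phys. Rev. E {\bf 80}, 026609 (2009); arXiv:0907.3615.
\bibitem{SW} A. Soffer and M. I. Weinstein, Invent. Math. {\bf 136}, 9 (1999).
\bibitem{KMM} M. Kowalczyk, Y. Martel, and C. Mu\~noz, J. Amer. Math. Soc. {\bf 30}, 769 (2017).
\bibitem{DM} J.-M. Delort and N. Masmoudi, \emph{Long-Time Dispersive Estimates for Perturbations of a Kink Solution of One-Dimensional Cubic Wave Equations} (EMS Press, 2022).
\bibitem{CDKP} G. Chen, G. Y. Diebou, A. Kairzhan, and F. Pusateri, arXiv:2610.06456.
\bibitem{CLY} G. Chen, Y. Li, and Z. Yang, arXiv:2611.13279.
\bibitem{Kev} P. G. Kevrekidis, Phys. Rev. A {\bf 89}, 010102(R) (2014).
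\bibitem{Source} D. Saadatmand, D. I. Borisov, P. G. Kevrekidis, K. Zhou, and S. V. Dmitriev, arXiv:1611.08281.
\bibitem{KM} M. Kowalczyk and Y. Martel, arXiv:2203.04143.
\bibitem{LS} J. L\"uhrmann and W. Schlag, Duke Math. J. {\bf 172}, 2715 (2023).
\bibitem{HPW} D. B. Henry, J. F. Perez, and W. F. Wreszinski, Commun. Math. Phys. {\bf 85}, 351 (1982).
\bibitem{Shatah} J. Shatah, Commun. Pure Appl. Math. {\bf 38}, 685 (1985).
\bibitem{KPV} C. E. Kenig, G. Ponce, and L. Vega, Indiana Univ. Math. J. {\bf 40}, 33 (1991).
\bibitem{Tao} T. Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis} (AMS, 2006), Sec.~2.3.
\bibitem{CK} M. Christ and A. Kiselev, J. Funct. Anal. {\bf 179}, 409 (2001).
\end{thebibliography}

\end{document}
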